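\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\QP}{\widehat{\Box^{\mathrm{QP}}_{1}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fbqp}{\mathrm{FBQP}}
\newcommand{\Cyc}{\mathit{Cyc}}
\newcommand{\NOT}{\mathit{NOT}}
\newcommand{\SWAP}{\mathit{SWAP}}
\newcommand{\PHASE}{\mathit{PHASE}}
\newcommand{\ROT}{\mathit{ROT}}
\newcommand{\Br}{\mathit{Branch}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\ }

\begin{document}

\begin{center}
{\Large\bf Exact Schematic Definitions of Uniform Quantum Circuits\\[1mm] with One Clean Qubit}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

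\begin{abstract}
Yamakami characterized $\fbqp$ by quantum functions generated from a few gates by composition, branching, and multi-qubit quantum recursion. His theorem and its later refinements supply these functions with a polynomially long header in a prescribed state, which serves as a clock and as blank tape. We show that the header is unnecessary. For every $\varepsilon>0$, every logspace-uniform family of quantum circuits over a finite gate set is computed exactly, on arbitrary quantum inputs, by a single term that borrows one clean qubit and $n^{\varepsilon}$ qubits in an unknown state. The term uses only single-qubit recursion without quantum control. Conversely, every term is a logspace-uniform circuit family with three clean ancillas. The schemata therefore capture uniform circuits as operators, and they capture space up to an additive $n^{\varepsilon}$. The clean qubit is necessary for exactness, but with polynomially many borrowed qubits it can be traded for a global phase. Finally, with one clean qubit and no other padding, multi-qubit recursion reduces exactly to single-qubit recursion.

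\smallskip
\noindent{\sf Key words:} quantum function, schematic definition, quantum recursion, uniform quantum circuit, catalytic computation, polynomial-time computability
\end{abstract}

\section{Background, Motivation, and the Main Results}

Quantum polynomial time is usually defined by quantum Turing machines or by uniform families of quantum circuits \cite{BV97,Yao93,NO02}. Yamakami \cite{Yam20} proposed a machine-free definition in the tradition of recursive function theory. His class $\QP$ is generated from a few gates by composition, branching, and a recursion that sets aside $k$ qubits at each step. His main theorem \cite[Theorem 4.1]{Yam20} states that a polynomially bounded function $f$ is in $\fbqp$ if and only if, for some polynomial $p$, a member of $\QP$ produces $f(x)$ with bounded error from
\[
\ket{0^{n}1}\,\ket{0^{p(n)}1}\,\ket{0^{11p(n)+6}1}\,\ket{x},\qquad n=|x|.
\]
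The header in front of $x$ reports the input length, drives the simulation as a unary clock, and provides a blank tape. It is longer than the running time, and each of its qubits must be prepared in a known state. The theorem thus leaves open what the schemata can do on their own, and which operators they define.

Hainry, P\'echoux, and Silva \cite{HPS23} embedded $\QP$ in a programming language that compiles to circuits, and Yamakami \cite{Yam24} gave schemata for polylogarithmic time. The closest work is due to Osipov. He proved that recursion of width $k=1$ suffices for the padded theorem \cite{Osi26a}. He then showed that two nested recursions suffice, also for clean coherent oracles, and that one does not \cite{Osi26b}. These results keep the polynomial header. Without padding, he found obstructions \cite{Osi26a}: determinants obey linear recurrences, and exact inclusion between the classes of different widths is governed by divisibility. In particular, width one is strictly weaker than $\QP$. The time and space calibrations in \cite{Osi26a} concern a different grammar, which has a fixed workspace and receives the input length as data.

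We remove the header. Let $\LL\subseteq\QP$ be the class in which recursion has width one and always continues, whatever the value of the qubit set aside. We prove the following.
\begin{enumerate}
\item \emph{Exact simulation} (Theorem \ref{thm:main}). For every logspace-uniform circuit family $\{C_n\}$ and every $\varepsilon>0$, some $g\in\LL$ satisfies
\[
g(\ket{0}\ket{\xi}\ket{\phi})=\ket{0}\ket{\xi}\otimes C_n\ket{\phi}
\]
for all $\ket{\phi}$ and all states $\ket{\xi}$ of about $n^{\varepsilon}$ qubits. Conversely, every member of $\QP$ is a logspace-uniform circuit family with three clean ancillas. The characterization of $\fbqp$ follows, with all-zero padding whose length is determined by the space of the algorithm and not by its time (Corollary \ref{cor:fbqp}).
\item \emph{No initialized qubit} (Theorem \ref{thm:dirty}). If $\ket{\xi}$ may be polynomially long, the clean qubit can be dropped at the price of a global phase.
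\item \emph{Collapse of widths} (Theorem \ref{thm:width}). Every $f\in\QP$ has a $g\in\LL$ with $g(\ket0\ket\phi)=\ket0\otimes f(\ket\phi)$. This answers the question on single-qubit recursion in \cite[Section 6.1]{Yam20} with an overhead of one qubit, which is the least possible by Osipov's separation.
\end{enumerate}

The difficulty is that a recursive call knows only the number of qubits left to it. It knows neither the original length nor its own depth, and qubits in an unknown state cannot store this information. In the spirit of catalytic computation \cite{BCK14}, we run a simulation whenever a borrowed counter happens to be zero, and we arrange for the unwanted runs to cancel. This applies the circuit for a slightly wrong, unknown length. A second cancellation, which uses a borrowed table as a random schedule, recovers the circuit for the right length.

We do not know whether the $n^{\varepsilon}$ borrowed qubits can be dropped in the first result. Section \ref{sec:future} shows that a black-box analogue needs them. It also shows that the clean qubit is necessary, and that with short padding the nesting depth must be unbounded.

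Sections \ref{sec:notions} and \ref{sec:loops} contain definitions and basic constructions. Section \ref{sec:main} derives the theorems from a key lemma, which is proved in Section \ref{sec:key}.

\section{Fundamental Notions and Notation}\label{sec:notions}

We write $[n]=\{1,\dots,n\}$. Logarithms have base two, and products of operators act from right to left.

\subsection{The Schemata}

A \emph{quantum function} is here a sequence $f=(f_n)_{n\ge1}$ in which $f_n$ is a unitary operator on $n$ qubits. For $S\subseteq\{0,1\}^k$, let $[S:f]$ be the function that, on $n>k$ qubits, applies $f_{n-k}$ to the last $n-k$ qubits when the first $k$ form a string in $S$. It is the identity on all other basis states and at lengths $n\le k$.

The \emph{initial functions} are the identity $I$, the function $\SWAP$ that exchanges the first two qubits (if there are two), and the following operators on the first qubit, where $\theta$ is approximable in polynomial time:
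\[
\NOT=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\PHASE_\theta=\begin{pmatrix}1&0\\0&e^{i\theta}\end{pmatrix},\qquad
\ROT_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.
\]
The class $\QP$ of \cite{Yam20} is their closure under composition, \emph{branching} $\Br[g,h]=[\{0\}:g]\,[\{1\}:h]$, and \emph{recursion}. From $g,h,p$, a set $S\subseteq\{0,1\}^k$, and a threshold $t$, recursion defines
\begin{equation}\label{eq:rec}
F_n=g_n\quad(n\le t),\qquad F_n=h_n\,[S:F]_n\,p_n\quad(n>t).
\end{equation}
As in \cite{Osi26a}, we take $t\ge k$, so that recursive calls have positive length. We call $k$ the \emph{width}. The \emph{rank} of a term is the nesting depth of its recursions.

The subclass $\LL$ allows \eqref{eq:rec} only with $k=1$, $S=\{0,1\}$, and $g=I$. Its recursion step is thus $F_n=h_n(I\otimes F_{n-1})p_n$. Both classes are closed under inverses, since $F^{-1}$ is given by \eqref{eq:rec} with $(g,h,p)$ replaced by $(g^{-1},p^{-1},h^{-1})$.

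\subsection{Uniform Quantum Circuits}

A \emph{gate} is $\NOT$, $\PHASE_\theta$, or $\ROT_\theta$ on one wire, controlled by a finite set of other wires. Products of gates include the Clifford+$T$ and Toffoli gates and all permutations of $\{0,1\}^j$. A circuit family $\{C_n\}$ is \emph{uniform} if it uses finitely many kinds of gates and a deterministic machine prints $C_n$, with its number of wires, from $1^n$ in space $O(\log n)$. Uniform families have polynomial size. A wire is \emph{idle} if no gate uses it as a control or a target. An auxiliary qubit is \emph{clean} if it starts and ends in the state $\ket0$.

We use the construction of Ben-Or and Cleve \cite{BC92} in the following form.

\begin{lemma}\label{lem:cond}
Let $\varphi$ be a condition on wires, given by a bounded-depth formula with unbounded fan-in, and let $C$ be a circuit that preserves its truth value. With three more clean wires, there is a circuit that applies $C$ when $\varphi$ holds and does nothing otherwise. If $\varphi$ and $C$ are printed in logarithmic space, so is this circuit.
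\end{lemma}

\begin{proof}
Rewrite $\varphi$ with negations and binary conjunctions in logarithmic depth. Call the new wires $b_1,b_2,b_3$, and let $E_{ij}(\varphi)$ add $\varphi\cdot b_j$ to $b_i$ modulo $2$. For a variable this is a Toffoli gate. We have $E_{ij}(\neg\varphi)=E_{ij}(1)E_{ij}(\varphi)$, and $E_{ij}(\varphi\wedge\psi)$ is the commutator of $E_{il}(\varphi)$ and $E_{lj}(\psi)$, where $l$ is the third index. The resulting gate list has polynomial length and is printed by a traversal that stores $O(1)$ bits per level. Set $b_2=1$, apply $E_{12}(\varphi)$, run $C$ controlled by $b_1$, and undo the first two steps.
\end{proof}

\section{Programming with Unconditional Recursion}\label{sec:loops}

\subsection{Programs and Loops}

We regard an input as a \emph{head}, consisting of a fixed number of qubits, followed by $n$ \emph{cells}. The cells are numbered $n,n-1,\dots,1$, from the \emph{top} cell next to the head down to the \emph{bottom} cell. Recursion removes cells from the top, so the remaining cells keep their numbers. A \emph{family} $U=(U_n)$ consists of unitary operators on the head and the cells $1,\dots,n$, and we call $n$ the \emph{length}. When more cells are present, $U_n$ acts as the identity on them.

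A \emph{program} is a family given by a member of $\LL$. A family is \emph{realizable} if a program with finitely many additional clean head qubits acts as that family. Let $\Cyc_n$ move the content of cell $n$ to cell $1$, and that of each cell $j<n$ to cell $j+1$.

\begin{lemma}\label{lem:closure}
Programs include $\Cyc$ and, at all large lengths, each fixed circuit on the head and a bounded number of top and bottom cells. Programs, and likewise realizable families, are closed under the following operations:
\begin{enumerate}
\item products, inverses, adding idle head qubits, control by a head qubit, and $U\mapsto[S:U]$, where $S$ tests the top cells;
\item replacing finitely many $U_n$ by arbitrary circuits;
\item the loops $U^{\uparrow}_n=U_n\cdots U_2U_1$ and $U^{\downarrow}_n=U_1U_2\cdots U_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in\LL$, let $F$ be the recursion in $\LL$ with this $h$, with $p=I$, and with threshold $t$. Then $F\,\Br[F,F]^{-1}$ equals $h$ at lengths above $t$ and $I$ at the other lengths. Nested branchings applied to $\SWAP$ exchange any two adjacent qubits at fixed positions. Further branchings give all gates on fixed positions. These facts prove (2), and then (1).

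The recursion with $h=I$, $p=\SWAP$, and $t=1$ is $\Cyc$ \cite{Yam20}. Conjugation by its powers gives access to the bottom cells.

For (3), let $U$ be given by $f\in\LL$ with $t\ge1$ head qubits, and let $P$ move qubit $t+1$ to the front. The recursion with threshold $t$, $h=fP^{-1}$, and $p=P$ defines $U^{\uparrow}$. Moreover, $U^{\downarrow}=((U^{-1})^{\uparrow})^{-1}$. Clean qubits return to zero after every factor, so the same constructions apply to realizable families.
\end{proof}

We often specify a program only on the states on which it will be called. It is then understood that its auxiliary head qubits are zero before and after each such call.

\subsection{Testing the Length}

A set $D$ of positive integers is \emph{testable} if the family that flips a head qubit exactly when $n\in D$ is realizable. Any program can then be run conditionally on $n\in D$. The next lemma uses the Josephus permutation, which also serves as a length selector in \cite{Osi26a}.

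\begin{lemma}\label{lem:test}
The testable sets form a Boolean algebra. It contains the finite sets, the residue classes, the set of powers of two, and every set $\{n:\lfloor\log n\rfloor\equiv e\pmod\kappa\}$.
\end{lemma}

\begin{proof}
Boolean operations and finite sets are covered by Lemma \ref{lem:closure}. If $D$ is testable, a loop counts $|D\cap[n]|$ modulo $\kappa$ in the head. We can test this count and then erase it by the inverse loop. This gives the residue classes, and it reduces the last assertion to the one on powers of two.

Let $J=(\Cyc^2)^{\uparrow}$. The permutation $J_n$ moves cell $1$ to a cell $j_n\in[n]$, where $j_1=1$ and $j_n\equiv j_{n-1}+2\pmod n$. By induction, $j_n=2(n-2^{\lfloor\log n\rfloor})+1$. Conjugating a flip of cell $1$ by $J$ gives a flip of cell $j_n$. Now perform the following twice: add cell $1$ to a head qubit, and flip cell $j_n$. The cells are restored, and the head qubit is flipped exactly when $j_n=1$.
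\end{proof}

For a testable set $D$, let $\Gamma^D$ be the ascending loop that applies $\Cyc_m$ at each length $m\in D$. By induction on $n$, the permutation $\Gamma^D_n$ moves the cells of $D\cap[n]$ to the bottom, in reversed order, and places the other cells above them in their original order. When $D$ contains every length, no test is needed, so the reversal of the input belongs to $\LL$.

\subsection{Reducing Finitely Many Clean Qubits to One}

The following is an instance of the technique of conditionally clean ancillas \cite{KG25}.

\begin{lemma}\label{lem:one}
Let $f\in\LL$, $u\in\{0,1\}^c$, and $S\subseteq\{0,1\}^c$. Suppose that a quantum function $V$ satisfies $f(\ket u\ket\phi)=\ket u\otimes V(\ket\phi)$ for all sufficiently long $\ket\phi$. Then some $g\in\LL$ satisfies $g(\ket0\ket\psi)=\ket0\otimes[S:V](\ket\psi)$ for all sufficiently long $\ket\psi$.
\end{lemma}

\begin{proof}
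Treat the strings $v\in S$ one after another. Flip the clean qubit if $\ket\psi$ begins with $v$. Under its control, add $u\oplus v$ to the first $c$ qubits of $\ket\psi$, apply $f$, and add $u\oplus v$ again. Repeat the first flip to restore the clean qubit.
\end{proof}

\section{Main Contributions}\label{sec:main}

\subsection{An Exact Characterization of Uniform Circuits}

\begin{theorem}[Main Theorem]\label{thm:main}
\begin{enumerate}
\item Let $\{C_n\}$ be a uniform family in which $C_n$ has $q(n)$ wires, and let $\varepsilon>0$. Let $s(n)\ge n^{\varepsilon}$ be a polynomially bounded integer function, computable from $1^n$ in logarithmic space, such that $q(n)+s(n)$ is strictly increasing. Then there is $g\in\LL$ such that
\[
g(\ket0\ket\xi\ket\phi)=\ket0\ket\xi\otimes C_n\ket\phi
\]
for all $n\ge1$, all states $\ket\xi$ of $s(n)$ qubits, and all states $\ket\phi$ of $q(n)$ qubits.
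\item For every $g\in\QP$, there is a uniform family $\{C_n\}$ on $n+3$ wires such that $C_n(\ket{000}\ket\phi)=\ket{000}\otimes g(\ket\phi)$ for all $n$-qubit states $\ket\phi$.
\end{enumerate}
\end{theorem}

By linearity, the borrowed qubits may be entangled with the input or with an outside system. Conjugating by the reversal, we may also put the padding behind the input.

The proof rests on the next lemma. It reserves the sparse set of cells
\[
Z=\{2^j-i: j\ge1,\ 0\le i<j\},\qquad |Z\cap[n]|=O(\log^2 n).
\]

\begin{lemma}[Key Lemma]\label{lem:key}
Let $\delta>0$, and let $U_n$ be uniform circuits on a fixed head and $n$ cells. Suppose that, for all large $n$, the cells of $Z$, the top $n^{\delta}$ cells, and the bottom $n^{\delta}$ cells are idle in $U_n$. Then $U$ is realizable.
\end{lemma}

We prove it in Section \ref{sec:key}. Its first consequence is that the positions of the idle cells do not matter.

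\begin{lemma}\label{lem:any}
Let $\delta>0$. Every uniform family on a fixed head and $n$ cells that has at least $n^{\delta}$ idle cells for all large $n$ is realizable.
\end{lemma}

\begin{proof}
Apply the Key Lemma to the circuits that flip a head qubit when $n\in Z$ and are empty otherwise. It shows that $Z$ is testable. Let $E$ be the set of even numbers, and let $D$ be the complement of a residue class modulo $3$. The permutation
\[
\Pi=(\Gamma^Z)^{-1}\,\Gamma^{E}\,\Gamma^{D}
\]
is realizable, and it is computable in logarithmic space.

Follow the cells of the residue class through $\Pi$. After $\Gamma^D$, they occupy the top $\lfloor n/3\rfloor$ positions. After $\Gamma^E$, they occupy the top and the bottom $\lfloor n/6\rfloor$ positions. After $(\Gamma^Z)^{-1}$, they occupy $Z\cap[n]$ and the top and the bottom $n/7$ positions, provided $n$ is large. If a uniform family leaves the residue class idle, its conjugate by $\Pi$ therefore satisfies the Key Lemma, and the family is realizable.

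A transposition of two cells avoids some residue class modulo $3$. Hence a uniform product of disjoint transpositions splits into three such families, and it is realizable.

Now take the given family. We may assume that $\delta$ is rational. Let $Y$ consist of $Z\cap[n]$ and the top and the bottom $\lceil n^{\delta/2}\rceil$ cells. For large $n$ we have $|Y|\le n^{\delta}$, so there are at least as many idle cells outside $Y$ as non-idle cells inside $Y$. Exchange the $i$th non-idle cell inside $Y$ with the $i$th idle cell outside $Y$, for every $i$. This is a uniform product of disjoint transpositions, and conjugation by it makes the Key Lemma applicable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Define a uniform family $\{C'_\lambda\}$ on $\lambda$ cells as follows. If $\lambda=q(n)+s(n)$, then $C'_\lambda$ is $C_n$ on the bottom $q(n)$ cells. Otherwise it is empty. Since $q+s$ is polynomially bounded, there is $\delta\in(0,1)$ such that the top $\lambda^\delta$ cells of $C'_\lambda$ are idle for large $\lambda$.

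Lemma \ref{lem:any} will add an as yet unknown number of head qubits, which changes the total length. We therefore prepare for every possible number at once. Let $U_m$ be the circuit on $m$ cells that, for each $j\le\log m$, applies $C'_{m+j}$ if the top $j+1$ cells read $0^j1$. It uses three clean head wires by Lemma \ref{lem:cond}. For large $m$, the circuits $C'_{m+j}$ use only cells below $m-m^{\delta}/2$. So $U_m$ is well defined and has at least $m^{\delta/2}$ idle cells.

By Lemma \ref{lem:any}, some $f\in\LL$ acts as $U_m$ when its $c$ head qubits are zero. At every large total length $\lambda=m+c$, this $f$ acts as $C'_\lambda$ on the states that begin with $u=0^c0^c1$. The first $2c+1$ wires of $C'_\lambda$ are idle. Lemma \ref{lem:one}, with $S=\{0,1\}^{2c+1}$, gives $g$ at all large lengths. Lemma \ref{lem:closure}(2) corrects the remaining lengths.

(2) We unfold the term, as in \cite{HPS23,Osi26a}. Above its threshold, a recursion is a sequence of conditional calls of $p$ on shrinking suffixes, a conditional call of $g$, and a sequence of conditional calls of $h$. Hence a term of rank $r$ at length $n$ is a product of $O(n^r)$ factors. Each factor is an initial function on a suffix, conditioned on a conjunction of tests on blocks of bounded length in front of that suffix. A factor and its condition are determined by a leaf of the fixed term and one counter for each enclosing recursion. The list can thus be printed in logarithmic space. Apply Lemma \ref{lem:cond} to each factor, reusing the three wires.
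\end{proof}

We now return to $\fbqp$. For a string $y=y_1\cdots y_j$, let $\widetilde y=0y_1\cdots0y_j11$. As in \cite{Osi26a}, we read outputs in this prefix-free code and require positive error bounds. Inputs are nonempty, and $n=|x|$.

\begin{corollary}\label{cor:fbqp}
For a polynomially bounded function $f$ on $\{0,1\}^*$, the following are equivalent.
\begin{enumerate}
\item $f\in\fbqp$.
\item For some $g\in\QP$ and some polynomial $p$, measuring $g(\ket{x0^{p(n)}})$ gives a string that begins with $\widetilde{f(x)}$ with probability at least $2/3$, for all $x$.
\item For some $g\in\LL$ and some polynomial $p$, we have $|\bra{x\,\widetilde{f(x)}\,0\cdots0}\,g(\ket{x0^{p(n)}})|^2\ge1-2^{-n}$ for all $x$.
\end{enumerate}
Moreover, suppose that a uniform family computes $f$ from $\ket{x0^{a(n)}}$, where $a$ is nondecreasing. Then, for every rational $\varepsilon>0$, a member of $\LL$ computes $f$ with the same output distribution from $x$ padded by $a(n)+\lceil n^{\varepsilon}\rceil+1$ zeros. Conversely, a term with $p(n)$ padding zeros yields a uniform family with $p(n)+3$ ancillas.
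\end{corollary}

\begin{proof}
The last two assertions are the two parts of Theorem \ref{thm:main}, with the padding placed behind the input.

The class $\fbqp$ is characterized by polynomial-time generated circuits over a finite universal gate set \cite{Yao93,NO02}. They can be made uniform in our sense by running the generator reversibly and feeding its output to a universal circuit. Thus (2) and (3) each imply (1), by Theorem \ref{thm:main}(2).

Assume (1). By majority voting, a uniform circuit writes $\widetilde{f(x)}0\cdots0$ in an output register with probability $\pi\ge1-2^{-n-1}$. Copy this register to the wires following $x$, and undo the computation. The desired basis state now has amplitude $\pi$, and $\pi^2\ge1-2^{-n}$. Theorem \ref{thm:main}(1), with $s$ chosen to make the padding a polynomial, gives (3). Moving the output in front of $x$ within the circuit gives (2).
\end{proof}

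\subsection{Trading the Clean Qubit for a Global Phase}

The next proof combines Whitehead's commutator identity with a displacement argument of the kind used in \cite{BIP08}.

\begin{theorem}\label{thm:dirty}
For every uniform family $\{C_n\}$, there are $g\in\LL$, a polynomial $p$, and unit scalars $\omega_n$ such that $g_{p(n)}=\omega_n\,I\otimes C_n$ for all $n\ge1$. If the circuits contain no $\PHASE$ gate, then $\omega_n=1$.
\end{theorem}

\begin{proof}
First suppose that $J=C_n$ is an involution for every $n$. Let $p$ be any polynomial with $p(n)\ge q(n)+n+2$. Theorem \ref{thm:main} gives $g'\in\LL$ on $p(n)-1$ qubits that applies $I\otimes J$ when its first qubit $z$ is $0$. Being unitary, $g'$ also preserves the subspace $z=1$.

Put one more qubit $b$ in front. Let $Y=\Br[I,g']$, and let $X$ flip $b$ when $z=0$. On the subspace $z=1$, the commutator $YXY^{-1}X$ is the identity. On the subspace $z=0$, it applies $J^{-1}$ if $b=0$ and $J$ if $b=1$, and these are equal. Multiplying the commutator by its conjugate under a flip of $z$ gives $I\otimes J$ on all states.

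Next, we write every gate as a fixed product of involutions, up to a phase. A controlled $\NOT$ is an involution. A controlled $\ROT_\theta$ is the product of the controlled versions of the involutions $\ROT_\theta\NOT$ and $\NOT$. A $\PHASE_\theta$ gate on $j$ wires, multiplied by $e^{-i\eta}$ with $\eta=\theta/2^j$, equals $\prod_{v\neq1^j}\Delta_v$. Here $\Delta_v$ multiplies $\ket v$ by $e^{-i\eta}$ and $\ket{1^j}$ by $e^{i\eta}$. If $\tau_v$ exchanges these two basis states, then $\Delta_v$ is the product of the involutions $\Delta_v\tau_v$ and $\tau_v$.

So $\omega_nC_n=G_T\cdots G_1$, where $T\ge1$ and the $G_i$ are involutions. Take $T$ blocks of $q(n)$ wires, and let $\Theta$ move block $i$ to block $i+1$ cyclically. Put
\[
D=G_1\otimes\cdots\otimes G_T,\qquad V=V_1\otimes\cdots\otimes V_T,\qquad V_i=G_{i-1}\cdots G_1 .
\]
The operator $V^{-1}\Theta DV$ applies $V_{i+1}^{-1}G_iV_i$ to block $i$ and then moves it, where $V_{T+1}$ stands for $V_1=I$. This factor is $I$ for $i<T$, and it is $\omega_nC_n$ for $i=T$. Write $\Theta=\Theta_1\Theta_2$ as a product of two reflections of the blocks. Then
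\[
I\otimes\omega_nC_n=\Theta_2\,\Theta_1\,(V^{-1}\Theta_1V)\,(V^{-1}\Theta_2V)\,(V^{-1}DV).
\]
The five factors are uniform involutions, so the first part applies to them with a common $p$.
\end{proof}

\subsection{Eliminating Multi-Qubit Recursion}

The next theorem needs no borrowed qubits at all.

\begin{theorem}\label{thm:width}
For every $f\in\QP$, there is $g\in\LL$ such that $g(\ket0\ket\phi)=\ket0\otimes f(\ket\phi)$ for all $\ket\phi$.
\end{theorem}

\begin{proof}
We first show by induction that every $f\in\QP$ is realizable. Lemma \ref{lem:closure} covers every case except recursion. So let $F$ be given by \eqref{eq:rec} with realizable $g,h,p$.

\step{Reductions.}
We have $F=F'F''$, where $F'$ is given by \eqref{eq:rec} with $g=p=I$, and $F''$ is given by \eqref{eq:rec} with $h=I$. The inverse of $F'$ has the same form as $F''$. We may therefore assume $h=I$.

If $S=\{0,1\}^k$, then $F_n$ is realized by a descending loop that acts only at the lengths $m\equiv n\pmod k$. It applies $p_m$ for $m>t$ and $g_m$ for $t-k<m\le t$. A head counter modulo $k$ selects these lengths, and a second loop erases the counter. Small $n$ are covered by Lemma \ref{lem:closure}(2). We call this the \emph{unconditional case}.

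Otherwise, we may assume that at least two strings $u_0,u_1$ lie outside $S$. Indeed, $F_n=[S\times S:F]_n\,[S:p]_n\,p_n$ for $n>t+k$, and this is a recursion of width $2k$ with that property.

\step{Stopping at the first bad block.}
Let $T$ be the unconditional recursion with the same $g,p,k,t$, and put $K=FT^{-1}$. Then $K_n=I$ for $n\le t$, and
\[
K_n=[S:K]_n\,[\{0,1\}^k\setminus S:T^{-1}]_n\qquad(n>t).
\]
Divide the cells into blocks of $k$ from the top, for as long as more than $t$ cells remain. Call a block \emph{bad} if it is not in $S$. Then $K$ applies $T^{-1}$ to the cells below the first bad block, and it does nothing if no block is bad. It remains to realize $K$.

Let $\gamma$ be a fixed permutation of the values of a block and some head qubits that preserves whether the block is bad. Applying $\gamma$ at the first bad block is realizable, as follows. For each block in the top half, apply $\gamma$ under the condition that it is the first bad block, using Lemma \ref{lem:cond}. Record in a head qubit whether the top half contains no bad block. Under that control, treat the other blocks in the same way, and then erase the record. Each of these circuits has at least $n/3$ idle cells for large $n$, so Lemma \ref{lem:any} applies.

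We use two such operations. The operation $\Phi$ exchanges the values $u_0$ and $u_1$ in the first bad block. The operation $\Sigma$ swaps the first bad block with a $k$-qubit head register, provided that the register is also outside $S$. Finally, define an unconditional recursion by
\[
\Lambda_n=I\quad(n\le t),\qquad \Lambda_n=(I\otimes\Lambda_{n-k})\,[\{u_1\}:T^{-1}]_n\quad(n>t).
\]
Set the head register to $u_1$, and apply $\Sigma\,\Phi\,\Lambda^{-1}\,\Phi\,\Lambda\,\Sigma$.

If no block is bad, nothing happens. Otherwise, let $m$ cells lie below the first bad block. After $\Sigma$, that block holds $u_1$, so $\Lambda$ acts as $\Lambda_mT_m^{-1}$ on the $m$ cells. After $\Phi$, the block holds $u_0$, so $\Lambda^{-1}$ acts as $\Lambda_m^{-1}$. The last two operations restore the block and the register. The net effect is $T_m^{-1}$. Hence $K$ is realizable, and so is $F=KT$.

\step{One clean qubit.}
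Choose $c$ so that every subterm of $f$ is realizable with $c$ clean qubits. Unfold $f$, stopping at each call made after at least $c$ qubits have been set aside. For large $n$, this writes $f_n$ as a product whose form does not depend on $n$. Each factor is either a fixed circuit on the first $O(1)$ qubits, or $[S':f']$ for a subterm $f'$ and a set $S'\subseteq\{0,1\}^{c'}$ with $c'\ge c$. Lemma \ref{lem:one}, with $u=0^{c'}$, implements each factor of the second kind with one clean qubit. The same qubit serves for all of them. Lemma \ref{lem:closure}(2) corrects the small lengths.
\end{proof}

\section{Proof of the Key Lemma}\label{sec:key}

We place a workspace of logarithmic size in $Z$ and simulate circuits under the assumption that it is zero. We then remove this assumption, at the cost of an unknown error in the length. In the last step we correct the error.

\subsection{Laying Out a Workspace}

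Fix integers $\kappa\ge4$ and $e\in[\kappa]$. The \emph{marks} are $\mu_1=1$ and $\mu_\ell=2^{e+\kappa(\ell-2)}$ for $\ell\ge2$. They form a testable set by Lemma \ref{lem:test}. The $\ell$th \emph{epoch} is the interval $[\mu_\ell,\mu_{\ell+1})$. For $n$ in this epoch, put $\ell(n)=\ell$ and $N(n)=2^\ell$. Then
\begin{equation}\label{eq:N}
n<N(n)^\kappa,\qquad N(n)\le4n^{1/\kappa},\qquad\text{and}\qquad \mu_{\ell+1}\ge16\mu_\ell\quad(\ell\ge2).
\end{equation}

Given a constant $w$, the $i$th \emph{site} consists of the $w$ cells $\mu_i-w+1,\dots,\mu_i$ if $\mu_i\ge2^w$. These cells belong to $Z$. Each of the finitely many other sites consists of $w$ head qubits. The $j$th qubits of all sites form the $j$th \emph{track}.

At length $m$, the sites $1,\dots,\ell(m)$ are \emph{visible}. A \emph{sweep} applies a fixed permutation to each visible site together with some head qubits, in ascending or descending order of the sites. A sweep is a loop that acts only at the marks, so it is realizable.

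A \emph{register of size $d$} is a group of $d$ tracks. It holds a number in base $2^d$, with its least significant digit at site $1$. At length $m$, we operate on its visible digits, whose value lies in $[0,N(m)^d)$.

\begin{lemma}\label{lem:arith}
Let $y$ and $z$ be disjoint registers of size $d$ with arbitrary contents, and let $N=N(m)$. The following operations on their visible values are realizable, and they leave $z$ unchanged: adding $z$ or $\pm1$ to $y$ modulo $N^d$, flipping a head qubit if $y>z$, and flipping a head qubit if $y=0$.
\end{lemma}

\begin{proof}
We use the ripple-carry adder of \cite{CDKM04}. Let a clean head qubit $c$ hold the carry. At each bit position, apply the bijection
\[
(c,y_i,z_i)\longmapsto\bigl(c\oplus(y_i\oplus c)(z_i\oplus c),\ y_i\oplus c,\ z_i\oplus c\bigr),
\]
whose first component is the majority of the three bits. An ascending sweep leaves the final carry in $c$, where it can be copied. A descending sweep undoes each step and then adds $c\oplus z_i$ to $y_i$. This writes the sum and clears $c$.

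Let $\bar z=N^d-1-z$ be the bitwise complement of $z$. The final carry of $y+\bar z$ tells whether $y>z$. Adding $z$ and then $\bar z$ subtracts $1$ from $y$, as in \cite{Gid17}. These two additions produce one final carry in total if $y\ne0$, and none if $y=0$. This gives the zero test, after which we add $1$ back.
\end{proof}

\subsection{Simulating a Circuit with a Zero Workspace}

Let $W_m$ be uniform circuits on a fixed head and $m$ cells. We call $W$ \emph{spaced} if two conditions hold. First, $W_m$ is empty unless $3\mu_\ell\le m<8\mu_\ell$ for some $\ell\ge2$. Second, the cells of $Z$ and the top $m^{2/\kappa}$ cells are idle in $W_m$. By \eqref{eq:N}, a spaced family satisfies
\begin{equation}\label{eq:gap}
W_m=I\qquad\text{for }\mu_\ell/2\le m<3\mu_\ell,\ \ \ell\ge3.
\end{equation}

\begin{lemma}\label{lem:zero}
Let $W$ be spaced. There is $w\ge2$ such that, for every sufficiently large $\ell_0$ and every $a\in\{0,\dots,w\}$, there is a program with the following behavior. At lengths $n<\mu_{\ell_0}$ it is the identity. At lengths $n\ge\mu_{\ell_0}$, if all visible sites are zero, it applies $W_{n-aN(n)}$ and restores the sites.
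\end{lemma}

\begin{proof}
Write $\ell=\ell(n)$ and $N=N(n)$. By \eqref{eq:gap}, nothing needs to be done if $\ell$ is large and $n<2\mu_\ell$. Using Lemma \ref{lem:test}, we run the program below only when $\ell\ge\ell_0$ and $n\ge2\mu_\ell$.

We choose the constants in the following order. First, choose $\beta\ge\kappa$ such that $N^\beta$ exceeds the number of gates of $W_m$ for all $m\le n$. Next come the counter machines of Step 4, then a register size $d>\beta$, then the nesting depth $r$ of Step 3, and then the total number $w$ of tracks. The threshold $\ell_0$ is chosen last. Registers have size $d$ unless we say otherwise, and each subroutine has its own scratch registers.

\step{1) Writing down the length.}
Run at any length $m$, an ascending loop of increments changes a zero register into $m$. No overflow occurs, because the value after step $m'$ is $m'<N(m')^d$.

A sweep can double a register by shifting its bits through a head qubit. Start from $1$, and double at every mark. At the $i$th mark the result is $2^i<2^{di}$, so this produces $N$ without overflow. By Lemma \ref{lem:arith}, we can now prepare registers that hold
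\[
n-aN,\qquad A_j=n-jN+1,\qquad B_j=n-(j-1)N\qquad(j\in[r]).
\]
The number of tracks needed does not depend on $a$. These registers are erased at the end by the inverse program.

\step{2) Loops over a stored range.}
Suppose that two registers hold numbers $1\le A\le B$ in the same epoch. Let $P$ be a program that preserves them. We show how to run $P_A,P_{A+1},\dots,P_B$ from any length $m\ge B$.

First prepare a track $E$ whose bit $E_i$ tells whether all digits of $B$ above site $i$ are zero. To do so, set a head qubit $c$ to $1$ and make a descending sweep. At site $i$, flip $E_i$ if $c=1$ and the $i$th digit of $B$ is zero, and then swap $c$ with $E_i$. Since $B\neq0$, the sweep ends with $c=0$.

Now loop over the lengths $m'\le m$. Compute a flag which says that the visible part of $E$ is nonzero and that $m'$ lies between the visible values of $A$ and $B$. The number $m'$ is obtained as in Step 1. Run $P_{m'}$ under the control of the flag, and erase the flag. After the loop, erase $E$.

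If the visible part of $E$ is nonzero, then all nonzero digits of $B$ and $A$ are visible, so the comparison is correct. Conversely, if $A\le m'\le B$, then $\ell(m')=\ell(B)$ and $B<N(m')^d$, so $E_{\ell(m')}=1$. Thus the flag is set exactly when $A\le m'\le B$.

\step{3) Repetition and access to cells.}
We nest up to $r$ loops from Step 2, using the range $[A_j,B_j]$ at nesting level $j$. Every length in that range exceeds $B_{j+1}$, so the next level can be called from it. For large $\ell_0$, all these ranges lie in the epoch of $n$, where the register operations do not depend on the length. Each level therefore repeats its body exactly $N$ times. Several levels give any fixed power of $N$ repetitions.

Suppose that a register holds an address $b\notin Z$ with $1\le b\le n-rN$. Apply Step 2 with $A=B=b$, letting $P$ swap the top cell with a head qubit. This swaps cell $b$ with that qubit, and it can be done from any nesting level.

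\step{4) Evaluating the description of the circuit.}
A \emph{gate type} specifies a gate of $W$ apart from the addresses of its cells. There are finitely many types. For each of them, consider the predicate ``gate number $t$ of $W_m$ has this type and uses the cells $b_1,\dots,b_j$.'' It is decidable in space linear in the binary length of its arguments. By \cite{FMR68}, it is then decided by a halting deterministic machine with finitely many counters, whose values are bounded by a polynomial in the arguments. The instructions are increments, decrements, and zero tests.

Choose $d$ so that $N^d$ exceeds the number of states, and also all counter values that arise from arguments below $N^\beta$. A configuration occupies a fixed number $c$ of registers. Let $\Omega$ be the set of all $N^{cd}$ contents of these registers. Let $\mathrm{next}$ be the partial successor function on $\Omega$, with arithmetic modulo $N^d$. Call $u$ and $v$ \emph{adjacent} if $\mathrm{next}(u)=v$ or $\mathrm{next}(v)=u$. Adjacency can be tested by Lemma \ref{lem:arith}.

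We use the tree traversal of Lange, McKenzie, and Tapp \cite{LMT00}. The connected component $\mathcal T$ of the initial configuration $u_0$ consists of the configurations that lead to the same halting configuration as $u_0$. It is a tree. Define a permutation $\pi$ of $\Omega\times\Omega$ as follows: swap $u$ and $v$ if they are adjacent, and then increment $v$, viewed as one register of size $cd$. The flag that controls the swap can be erased, because adjacency is symmetric.

Without the swaps, the cycles of $\pi$ would be the sets $\{u\}\times\Omega$. Each edge of $\mathcal T$ contributes a transposition. As $\mathcal T$ is a tree, each of these transpositions merges two different cycles. Hence $\mathcal T\times\Omega$ is a single cycle of $\pi$.

Start from $(u_0,0)$, and repeat $\pi$ exactly $N^{2cd}$ times. In a register of size $2cd+1$, count the steps at which $u$ is an accepting halting configuration. The predicate is true exactly when the count is nonzero. Copy this bit to the head, and undo the computation.

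\step{5) Applying the gates.}
By Step 3, let $t$ run through $[0,N^\beta)$ in increasing order. For each $t$ and each gate type, run through all tuples of addresses in $[0,N^\beta)$. These counters are reset afterwards by repeated decrements.

Evaluate the predicate of Step 4 with $m=n-aN$. If it is true, swap the addressed cells into the head, apply the gate, and swap them back. Then erase the value of the predicate. Since $W$ is spaced, the addresses used lie outside $Z$. For large $\ell_0$, they are at most $n-n^{2/\kappa}\le n-rN$, by \eqref{eq:N}. So Step 3 applies, and the program executes precisely the gates of $W_{n-aN}$, in order.
\end{proof}

\subsection{Allowing an Arbitrary Workspace}

\begin{lemma}\label{lem:blur}
Let $W$ be spaced. There are a constant $w$ and a realizable family $\widetilde W$ with the following property for all large $n$. For each basis value $y$ of the cells in $Z\cap[n]$, the operator $\widetilde W_n$ leaves $y$ unchanged and acts on the other qubits as $W_{n-\sigma}$. Here $\sigma$ depends only on $n$ and $y$, and $0\le\sigma\le wN(n)$.
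\end{lemma}

\begin{proof}
Take $w$ from Lemma \ref{lem:zero}. Choose $\ell_0\ge3$ large enough for that lemma, and such that $(w+1)2^\ell\le\mu_\ell/2$ for all $\ell\ge\ell_0$. Let $y_j$ denote the visible value of track $j$.

For $0\le a\le i\le w$, we construct a program $P^{i,a}$ that is the identity at lengths below $\mu_{\ell_0}$. At each length $n\ge\mu_{\ell_0}$, if $y_1=\dots=y_i=0$, it is to preserve all tracks and apply
\begin{equation}\label{eq:claim}
W_{n-aN(n)-y_{i+1}-\dots-y_w}.
\end{equation}
Lemma \ref{lem:zero} gives the case $i=w$. The program $P^{0,0}$ proves the present lemma, with the sites in the head taken to be clean.

We construct $P^{i-1,a}$ from $P^{i,a}$ and $P^{i,a+1}$, where $a\le i-1$. Let $H$ increment track $i$, using another track as the helper $z$ of Lemma \ref{lem:arith}. Let $Q_m$ apply $H_m$, and then apply $P^{i,a}_m(P^{i,a+1}_m)^{-1}$ if the visible value of track $i$ is zero. Put
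\[
P^{i-1,a}=Q^{\uparrow}\,(H^{\uparrow})^{-1}.
\]
Suppose that tracks $1,\dots,i-1$ are zero. Then every conditional call meets its assumption and preserves the tracks. So $Q^\uparrow$ acts on track $i$ as $H^\uparrow$ does, and this track ends with its original content. Epochs below $\ell_0$ have no other effect.

Consider an epoch $\ell\ge\ell_0$ traversed by the loop $Q^\uparrow$, and put $N=2^\ell$. During this epoch, the number $\rho=aN+y_{i+1}+\dots+y_w$ is constant, and $\rho\le wN$. The lengths at which track $i$ becomes zero form an arithmetic progression $m_1<\dots<m_h$ with difference $N$. If it is nonempty, then $\mu_\ell\le m_1<\mu_\ell+N$, and the contribution of the epoch telescopes:
\[
\bigl(W_{m_h-\rho}W_{m_h-N-\rho}^{-1}\bigr)\cdots\bigl(W_{m_1-\rho}W_{m_1-N-\rho}^{-1}\bigr)
=W_{m_h-\rho}\,W_{m_1-N-\rho}^{-1}=W_{m_h-\rho}.
\]
The last equality follows from \eqref{eq:gap}, because $\mu_\ell/2\le m_1-N-\rho<\mu_\ell$.

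For an epoch below $\ell(n)$, we have $m_h\ge\mu_{\ell+1}-N$. Hence $\mu_{\ell+1}/2\le m_h-\rho<\mu_{\ell+1}$, and the contribution is $I$ by \eqref{eq:gap}.

In the epoch of $n$, the final value of track $i$ is its original value $y_i$. If $n-y_i\ge\mu_\ell$, then $m_h=n-y_i$, and the contribution is $W_{n-y_i-\rho}$. Otherwise the progression is empty, and $W_{n-y_i-\rho}=I$ by \eqref{eq:gap}. In both cases we obtain \eqref{eq:claim} for $i-1$.
\end{proof}

\subsection{Recovering the Exact Length}

We now prove Lemma \ref{lem:key}. Choose $\kappa\ge4$ with $3/\kappa<\delta$. For each large $n$, there is exactly one $e\in[\kappa]$ for which
\begin{equation}\label{eq:window}
4\mu_\ell\le n<8\mu_\ell\qquad\text{for some }\ell.
\end{equation}
For fixed $e$, this condition is testable by Lemma \ref{lem:test}. So it suffices to fix $e$ and to realize $U_n$ at the large lengths that satisfy \eqref{eq:window}.

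Lemma \ref{lem:blur} gives us a circuit for an unknown length $m$ slightly below $n$. We let this circuit contain all the candidates $U_m,U_{m+1},\dots$, and we select $U_n$ by changing one entry of a borrowed table. Potechin \cite{Pot17} uses a borrowed table in this way for Boolean functions. Our operators need not commute, so our table also has to specify an order.

\step{1) The table.}
Let $\ell$ be large, and put $M=4^\ell$. The table has an entry $(b_j,x_j)$ for each $j\in\mathbb Z/M\mathbb Z$. It consists of an \emph{activity bit} $b_j$ and a \emph{time} $x_j\in[0,2M)$. There is one further number $c\in[0,2M)$.

We store these $O(M\log M)$ bits in the lowest cells outside $Z$. Their positions depend only on $\ell$, and their initial values are arbitrary. By \eqref{eq:N}, they lie among the bottom $m^{\delta}$ cells for every $m$ in the epoch.

\step{2) A spaced family.}
Let $3\mu_\ell\le m<8\mu_\ell$. For each residue $j$, let $U^{(j)}$ be the circuit $U_{n'}$ with $m\le n'<m+M$ and $n'\equiv j\pmod M$. These circuits avoid the table and $Z$. They also avoid all cells above $m+M-m^\delta$, and this number is at most $m-m^{2/\kappa}$.

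Define $W_m$ to perform one of the following operations, or its inverse, as selected by head qubits.
\begin{itemize}
\item $R$ moves each entry $j$ to position $j-1$.
\item $\mathit{Flip}$ flips $b_0$, and $\mathit{Exch}$ swaps $x_0$ with $c$.
\item $\mathit{All}$ goes through $\tau=0,\dots,2M-1$. For each $\tau$, it goes through $j=0,\dots,M-1$ and applies $U^{(j)}$ if $b_j=1$ and $x_j=\tau$.
\item $\mathit{Low}$ and $\mathit{High}$ do the same under the additional conditions $\tau<c$ and $\tau>c$, respectively.
\item $\mathit{Prep}$ swaps $b_0$ and the leading bit of $x_0$ with two head qubits. It then goes through $\tau=0,\dots,2M-1$. If $x_j=\tau$ for some $j\ne0$, it applies the cycle $\tau\mapsto\tau+1\mapsto\dots\mapsto2M-1\mapsto\tau$ to $x_0$.
\end{itemize}
All conditions here are bounded-depth formulas of polynomial size. Each cycle is a product of transpositions. A transposition of two values $\alpha$ and $\alpha'$ adds $\alpha\oplus\alpha'$ bitwise under the invariant condition $x_0\in\{\alpha,\alpha'\}$. By Lemma \ref{lem:cond}, the circuits $W_m$ are therefore uniform, with finitely many clean head wires. Let $W_m$ be empty for all other $m$. Then $W$ is spaced.

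Suppose that the two head qubits used by $\mathit{Prep}$ start at zero. We claim that it ends with
\begin{equation}\label{eq:prep}
b_0=0\qquad\text{and}\qquad x_0\ne x_j\quad\text{for all }j\neq0.
\end{equation}
After the swaps, $b_0=0$ and $x_0<M$. At most $M-1$ cycles are applied, so $x_0$ never wraps around and never decreases. Now let $\tau=x_j$ for some $j\ne0$. If $x_0\ge\tau$ when $\tau$ is treated, then $x_0$ becomes larger than $\tau$. If $x_0<\tau$, then $x_0$ never changes again. This proves \eqref{eq:prep}.

\step{3) Addressing the correct entry.}
Apply Lemma \ref{lem:blur} to $W$, and fix a basis value of the cells in $Z$. No operation below changes this value. Let $n$ be large and satisfy \eqref{eq:window}. All calls of $\widetilde W_n$ act as $W_m$ for one and the same $m=n-\sigma$. Since $\sigma\le w2^\ell<M\le\mu_\ell$, we have $3\mu_\ell\le m<8\mu_\ell$ and $m\le n<m+M$. Thus all the operations of Step 2 are available, and $U^{(\nu)}=U_n$ for $\nu=n\bmod M$.

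The rotation $R$ depends only on the epoch, so the error $\sigma$ does not affect it. Run a loop that calls $R$ at every length satisfying \eqref{eq:window}, starting from a fixed, sufficiently large epoch. A complete earlier epoch $\ell'$ applies its own rotation $4\mu_{\ell'}$ times. This is the identity, because the table size $4^{\ell'}$ divides $4\mu_{\ell'}$. The epoch of $n$ contributes $R^{n-4\mu_\ell+1}=R^{\nu+1}$. One further call of $R^{-1}$ gives $R^\nu$.

Conjugating by $R^\nu$, we obtain operations $\mathit{Prep}_\nu$, $\mathit{Flip}_\nu$, and $\mathit{Exch}_\nu$ that act on entry $\nu$ in place of entry $0$.

\step{4) Cancellation.}
Fix a basis value of the table, and apply $\mathit{Prep}_\nu$ with two clean head qubits. By \eqref{eq:prep}, entry $\nu$ is now inactive, and no other entry has time $x_\nu$.

Let $A$ be the product of the circuits $U^{(j)}$ with $b_j=1$ and $x_j<x_\nu$, applied in the order used by $\mathit{All}$. Let $B$ be the corresponding product for $x_j>x_\nu$. Each of the following three operations restores the table, and they act on the other qubits as indicated:
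\[
\mathit{Exch}_\nu\,\mathit{Low}\,\mathit{Exch}_\nu=A,\qquad
\mathit{Flip}_\nu\,\mathit{All}\,\mathit{Flip}_\nu=B\,U_n\,A,\qquad
\mathit{Exch}_\nu\,\mathit{High}\,\mathit{Exch}_\nu=B.
\]
Apply the inverse of the first, then the second, and then the inverse of the third. The result is
\[
B^{-1}\,(B\,U_n\,A)\,A^{-1}=U_n.
\]
Finally, undo $\mathit{Prep}_\nu$.

The table, the workspace, and the auxiliary head qubits are all restored. The operator applied is $U_n$ for every basis value of the table and the workspace, with no additional phase. By linearity, the program realizes $U_n$. This completes the proof of Lemma \ref{lem:key}. \qed

\section{Limitations and Future Challenges}\label{sec:future}

\subsection{What Cannot Be Improved}

The first part of the next proposition rests on the determinant recurrences of Osipov \cite{Osi26a}. The second shows that his bound of two on the rank \cite{Osi26b} cannot be combined with short padding.

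\begin{proposition}\label{prop:limits}
\begin{enumerate}
\item Let $C_n$ be the $n$-wire circuit that applies $\PHASE_1$ to its last wire if $n$ is a power of two, and is empty otherwise. No $g\in\QP$ and polynomial $p$ with integer coefficients satisfy $g_{p(n)}=I\otimes C_n$ for all $n$.
\item Let $e^{i\theta}=(3+4i)/5$, and let $C_n$ apply $\PHASE_\theta$ to its last wire $n^c$ times. A term that implements $C_n$ exactly on $O(n)$ qubits, even with clean padding, has rank at least $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $e^{i}$ has infinite order and $\mathbb Q$ is divisible, there is a homomorphism $\alpha$ from the unit circle to $(\mathbb Q,+)$ with $\alpha(e^i)=1$. Put $d_m(g)=\alpha(\det g_m)$. For an initial function, this sequence is a multiple of $2^m$. Composition adds such sequences, and branching adds and shifts them. Recursion gives
\[
d_m(F)=d_m(h)+d_m(p)+|S|\,d_{m-k}(F).
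\]
Hence $d_m(g)$ eventually satisfies a linear recurrence. By the Skolem--Mahler--Lech theorem \cite{Lec53}, its set of zeros is eventually periodic. So is the set of $n$ with $d_{p(n)}(g)\ne0$. But if $g_{p(n)}=I\otimes C_n$, this is the set of powers of two.

(2) We have $e^{i\theta}=(2+i)/(2-i)$. Extend the $(2-i)$-adic valuation to a real-valued valuation on $\mathbb C$. A term of rank $r$ on $O(n)$ qubits is a product of $O(n^r)$ matrices with entries in a fixed finite set. Its entries therefore have valuation at least $-O(n^r)$. The entry $e^{i\theta n^c}$ has valuation $-n^c$, so $r\ge c$.
\end{proof}

\subsection{Can the Borrowed Qubits Be Removed?}

The natural remaining statement is Theorem \ref{thm:main}(1) with $q(n)=n$ and $s(n)=0$. We have neither proved nor refuted it. With finitely many clean qubits, Lemma \ref{lem:any} proves it for every product of a fixed number of uniform families that each have $n^{\varepsilon}$ idle wires. This includes all uniform circuits of linear size, since they split into boundedly many segments that each touch at most half of the wires.

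In general we expect it to fail, because a term can act on almost all of its qubits only a few times. Theorems \ref{thm:main}(1) and (2) together let us iterate any $f\in\QP$ as $(f_n)^n$ with $n^{\varepsilon}$ borrowed qubits. For a black box, padding of this order is necessary.

\begin{proposition}
Add an unknown quantum function $O$ and its inverse to the initial functions. Suppose that a term of rank $r$, using $s(n)$ padding qubits in a fixed state, implements $(O_n)^n$ with error at most $1/2$ in operator norm, for every $O$ and every $n$. Then $(s(n)+1)^r=\Omega(n)$.
\end{proposition}

\begin{proof}
Let $Q_F(s)$ be the number of conditional calls of $O_n^{\pm1}$ in the unfolding of a term $F$ at length $n+s$. It is zero for $s<0$. For a recursion, above its threshold, $Q_F(s)\le Q_h(s)+Q_p(s)+Q_F(s-k)$. By induction on the term, $Q_F(s)=O((s+1)^r)$.

Compare $O=I$ with the function that equals $\PHASE_{\pi/n}$ at length $n$ and $I$ at all other lengths. Replacing the calls one at a time changes the operator by at most $\pi Q_F(s(n))/n$. The two target operators are at distance $2$. Hence $\pi Q_F(s(n))/n\ge1$.
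\end{proof}

This is only evidence, since the gates of a uniform circuit are not black boxes. Two further questions remain. One is whether $n^{\varepsilon}$ borrowed qubits suffice in Theorem \ref{thm:dirty}. The other is the optimal trade-off among rank, circuit size, and padding.

\end{document}
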